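\documentclass[aps,prx,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{[\![ #1 ]\!]}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\da}{\dagger}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{{\rm Cl}}

\begin{document}

\title{How Much Nonlinearity Survives the Weak-Drive Limit of a Subradiant Array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A laser can excite the dark modes of a subwavelength emitter array in resonant pairs. This process has been predicted to keep large arrays nonlinear at arbitrarily low intensity, but the supporting many-body calculations are approximate and fail as the Rabi frequency $\Omega$ tends to zero. Here we treat that limit rigorously, for the full master equation of an infinite chain in free space. For spacings between a quarter and half a wavelength, and a laser tuned inside the subradiant band, we prove that every homogeneous steady state has an incoherent population at least of order $\Omega^2$, the order of the entire classical population. For spacings above a third of a wavelength, and in an explicit detuning range below it, we prove a matching upper bound. We then show that a subradiant mode extending over $\sim\Omega^{-2}$ sites is squeezed by an amount that stays finite as $\Omega\to0$. The scattered light nevertheless follows linear optics, with an incoherent fraction of order $\Omega^2$. A vanishingly weak classical drive thus sustains an entangled state that is almost invisible in the far field.
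\end{abstract}

\maketitle

Emitters spaced by less than half a wavelength support spin waves that cannot radiate~\cite{asenjo}. Cooperative scattering and many-body subradiance are now observed in ordered atomic arrays~\cite{rui,douglas}. Under weak illumination such systems are usually modelled as classical coupled dipoles~\cite{ruostekoski}, an approximation whose range of validity is tied to the collective linewidths~\cite{williamson}. In an infinite array a whole band of these linewidths vanishes.

Scarlatella and Cooper~\cite{sc} pointed out that two laser photons can then be converted resonantly into two dark excitations. They showed that a quadratic model of this process becomes unstable at a drive strength that vanishes with increasing size, and concluded that the infinite array has no linear regime. Their dynamical mean-field calculation gave a sizeable subradiant population with long-range pair correlations. That calculation rests on a local self-energy and a non-crossing approximation, and the authors restrict it to intermediate drives because it produces negative probabilities at weaker ones. It therefore does not determine how the population scales as $\Omega\to0$, or whether any squeezing remains.

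Related work addresses other regimes. Interactions between a few excitations have been treated with Green's functions~\cite{pedersen} and with an exact scattering theory that includes dark spin waves~\cite{wang}. The decay of undriven chains has been studied numerically and through kinetic equations~\cite{henriet,poddubny}. Steady states of open spin systems can be bounded rigorously by combining stationarity with positivity~\cite{mortimer,robichon,cho}, which has been done numerically at given parameter values. We know of no controlled result on the weak-drive steady state of an infinite subradiant array.

In this work we obtain such a result for the model of Ref.~\cite{sc}. We also use only stationarity and positivity, but apply them analytically and on lengths that diverge as $\Omega\to0$. No correlations are truncated, and the long-range couplings are kept in full. The main text states the result and explains the argument. Complete proofs are in the Supplementary Material (SM).

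\textit{Model.} Two-level emitters, with lowering operators $\sigma_j$ and populations $n_j=\sigma_j^\da\sigma_j$, occupy the sites of a chain. They are polarised along the chain and driven in phase, with detuning $\Delta$. We set $\hbar$, the single-emitter linewidth and the lattice spacing $a$ to one, so that the transition wavevector is $k_0=2\pi a/\lambda_0$. An observable evolves as $\dot X=\LL X$, with~\cite{lehmberg}
\begin{align}
\LL X&=\ii[H,X]+\sum_{j,l}\Gamma_{j-l}\Big(\sigma_j^\da X\sigma_l-\tfrac12\{\sigma_j^\da\sigma_l,X\}\Big),\label{eq:me}\\
H&=\sum_j\Big[-\Delta n_j+\frac\Omega2(\sigma_j+\sigma_j^\da)\Big]+\sum_{j\ne l}V_{j-l}\sigma_j^\da\sigma_l .
\end{align}
Here $V_0=0$, $\Gamma_0=1$ and, for $\xi=k_0|r|>0$,
\begin{equation}
V_r=-\frac32\Big(\frac{\sin\xi}{\xi^2}+\frac{\cos\xi}{\xi^3}\Big),\qquad
\Gamma_r=3\Big(\frac{\sin\xi}{\xi^3}-\frac{\cos\xi}{\xi^2}\Big).
\end{equation}

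A \emph{homogeneous steady state} is a translation-invariant state of the infinite chain in which $\av{\LL X}=0$ for every local $X$. Such states exist: because the couplings are summable, they include every limit point of the position-averaged steady states of open chains of length $N\to\infty$. We assume neither uniqueness nor decay of correlations.

\textit{Linear response and the subradiant band.} We write $u(k)=\sum_ru_r\ee^{\ii kr}$ for the transform of a sequence $u_r$. A spin wave has complex frequency
\begin{equation}
h(k)=V(k)-\Delta-\tfrac\ii2\Gamma(k),\qquad
\Gamma(k)=\frac{3\pi}{2k_0}\max\Big(0,\,1-\frac{k^2}{k_0^2}\Big),
\end{equation}
for $|k|\le\pi$ and $k_0<\pi$~\cite{asenjo}. Modes with $|k|\ge k_0$ are dark, and $V(k)$ increases strictly on $[k_0,\pi]$ (SM Note~\ref{sm:band}). We tune the laser inside this band,
\begin{equation}
V(k_0)<\Delta<V(\pi),\label{eq:res}
\end{equation}
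and denote by $\pm k_{\rm r}$ the dark momenta with $V(k_{\rm r})=\Delta$.

Linear optics gives every emitter the coherent amplitude $\alpha=-\Omega/[2h(0)]$ and creates no correlations. We measure the departure from it by the incoherent population and the incoherent emission rate per emitter,
\begin{equation}
n_c=\av{n_0}-|\av{\sigma_0}|^2,\qquad R_c=\sum_r\Gamma_r\av{\sigma_0^\da\sigma_r}_c,
\end{equation}
where the subscript $c$ marks connected averages. We also consider the collective quadratures
\begin{equation}
X_{u,\theta}=\sum_ju_j(\ee^{\ii\theta}\sigma_j+\ee^{-\ii\theta}\sigma_j^\da),\qquad u_j\in\mathbb R,\quad\sum_ju_j^2=1,
\end{equation}
which have unit variance in the ground state.

\textit{A rate estimate.} A heuristic argument, not used in the proofs, suggests the relevant scale. Dark pairs are created at a rate $\sim\Omega^4$ per site. A dark excitation is lost by colliding with another one or with the coherent background, whose density is $\sim\Omega^2$. The balance $\Omega^4\sim\Omega^2n_c+n_c^2$ gives $n_c\sim\Omega^2$. The damping caused by the drive is then as large as the parametric gain, so a quadratic model that omits it cannot determine the steady state.

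Two kinematic conditions enter. For $k_0>\pi/2$, any colliding pair can turn into two radiative excitations, whatever its total momentum. Conversely, a dark excitation might absorb a laser photon and split into two dark ones. For $k_0>\pi/2$, this splitting is forbidden if
\begin{equation}
k_0>2\pi/3\qquad\text{or}\qquad\Delta>\Delta_*\equiv2V(\pi-k_0/2)-V(k_0).\label{eq:nosplit}
\end{equation}

\textit{A rigorous analysis.} We write $f\lesssim g$ if $f\le Kg$ for a constant $K$ that depends only on $k_0$ and $\Delta$, and $f\asymp g$ if also $g\lesssim f$. The symbol $o(\cdot)$ refers to $\Omega\to0$, uniformly over homogeneous steady states.

\medskip\noindent\textbf{Theorem.} \textit{Fix $0<k_0<\pi$ and a detuning obeying \eqref{eq:res}. For all sufficiently small $\Omega>0$, every homogeneous steady state has the following properties.}
\begin{itemize}
\item[(a)] \textit{At any such spacing, $n_c\gtrsim\Omega^3$.}
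\item[(b)] \textit{If $k_0>\pi/2$, then}
\begin{equation}
n_c\gtrsim\Omega^2,\qquad R_c\lesssim\Omega^2n_c,\qquad\av{n_0}=o(1),\qquad\av{\sigma_0}=\alpha\,[1+o(1)].
\end{equation}
\item[(c)] \textit{If $k_0>\pi/2$ and \eqref{eq:nosplit} holds, then}
\begin{equation}
n_c\asymp\Omega^2,\qquad R_c\asymp\Omega^4,\qquad\av{\sigma_0}=\alpha+O(\Omega^3).
\end{equation}
\textit{A finite fraction of $n_c$ lies within $O(\Omega^2)$ of the momenta $\pm k_{\rm r}$, and $|\av{\sigma_0\sigma_r}_c|\gtrsim\Omega^2$ at some distance $r\gtrsim\Omega^{-2}$. There is a quadrature, built only from momenta within $O(\Omega^2)$ of $\pm k_{\rm r}$, with}
\begin{equation}
{\rm Var}\,X_{u,\theta}\le1-s,\label{eq:squeeze}
\end{equation}
\textit{where $s>0$ does not depend on $\Omega$.}
\end{itemize}

Part (b) proves the central prediction of Ref.~\cite{sc} for $\lambda_0/4<a<\lambda_0/2$: linear optics misses a finite fraction of the excitations, however weak the drive. These excitations are subradiant, since their mean radiative rate $R_c/n_c$ is $O(\Omega^2)$. Part (c) gives the exact exponents, and covers the whole band when $a>\lambda_0/3$. For the spacing $k_0=2$ used in Ref.~\cite{sc}, the band is approximately $0.11<\Delta<0.64$ and $\Delta_*\approx0.47$. The detuning $\Delta=0.4$ chosen there falls under (b), but not under (c).

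The proof is organised around the local pair operator
\begin{equation}
C_j=\sigma_j\sum_lh_{j-l}(\sigma_l-\alpha),
\end{equation}
through which all nonlinear terms enter the equations of motion (SM Note~\ref{sm:eom}). Its mean square is analogous to the contact of a dilute gas, which controls two-body losses~\cite{tan,braaten}. The main difficulty is that a low mean density does not make collisions rare, because excitations could gather in long-lived clusters. We bound their effect by noting that the commutator of a radiative spin wave with its own time derivative is a sum of the $C_j$. For $k_0>\pi/2$ this sum reaches every total momentum, so the emitted light controls the whole contact (SM Note~\ref{sm:contact}).

With this bound, the two-body equation for the pair amplitude can be controlled out to distances of order $\Omega^{-2}$. The constraint $\sigma_j^2=0$ forces a pair amplitude of total weight close to $-\alpha^2$, a sum rule noted in Ref.~\cite{sc}. On resonance, the equation and the sum rule are compatible only if $n_c\gtrsim\Omega^2$ (SM Note~\ref{sm:lower}).

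The upper bound is a photon count. When splitting is forbidden, each collision of a dark excitation with the coherent background removes one laser photon and emits at least one photon. A finite fraction of the collisions emit two. Only pair creation can supply the excess, and the contact bound limits its rate (SM Notes~\ref{sm:dilute} and~\ref{sm:upper}).

Finally, each octave of the distance from $\pm k_{\rm r}$, from order $\Omega^2$ to order one, carries a pair amplitude of order $\Omega^2$, up to an error set by its population. The total population is only of order $\Omega^2$. In one of the first few octaves the pair amplitude must therefore exceed the population, which gives \eqref{eq:squeeze} (SM Note~\ref{sm:squeeze}).

Separable states obey ${\rm Var}\,X_{u,\theta}\ge1-4\av{n_0}$, a criterion of the spin-squeezing type~\cite{sorensen}, so the states in (c) are entangled. At fixed small $\Omega$, every sufficiently long open chain is squeezed by at least $s/2$. At fixed length, the squeezing vanishes with $\Omega$. The limits $N\to\infty$ and $\Omega\to0$ therefore do not commute.

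\textit{Conclusions --} We proved that resonant pair creation makes an infinite emitter chain nonlinear at leading order in the drive when $\lambda_0/4<a<\lambda_0/2$. Where dark excitations cannot split, we determined the exponents of the population and of the incoherent emission, and showed that the squeezing stays finite as the drive is removed.

The theorem also qualifies the high conversion efficiency inferred in Ref.~\cite{sc}. A finite fraction of the \emph{stored} excitations is of nonlinear origin. The incoherent fraction of the \emph{emitted} light tends to zero, because the coherent emission rate is of order $\Omega^2$. Classical dipoles thus predict the leading far-field intensity correctly while missing the entanglement in the chain. Detecting it requires access to the dark modes, for example at the ends of the chain or through site-resolved measurements.

Several questions remain open. We have not evaluated the constants, including $s$, or the chain length needed to reach the limit. For $a\le\lambda_0/4$ we obtain only the weaker bound (a). Where splitting is allowed we prove neither the matching upper bound nor squeezing. Two-dimensional arrays have non-summable couplings and require further ideas.

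\clearpage
\appendix
\renewcommand{\appendixname}{SM Note}

\begin{center}
{\Large\bf Supplementary Material}
\end{center}

SM Notes~\ref{sm:band} and~\ref{sm:eom} collect properties of the band and exact identities. SM Note~\ref{sm:contact} bounds the contact. SM Note~\ref{sm:lower} proves the lower bounds in (a) and (b), and SM Note~\ref{sm:dilute} completes (b). SM Notes~\ref{sm:upper} and~\ref{sm:squeeze} prove (c) and its consequences.

We use Wiener's lemma in the following form~\cite{grs}. Let $\gamma\ge0$, and let $p$ be a function on a torus whose Fourier coefficients are absolutely summable with weight $(1+|r|)^\gamma$. If $p$ has no zero, then $1/p$ belongs to the same class. So does $g/p$, if $g$ is smooth and $p$ has no zero on its support. Indeed $g/p=g\bar p/(|p|^2+\zeta)$, where $\zeta\ge0$ is smooth, vanishes on that support, and is positive at the zeros of $p$. We abbreviate $\int_k=\int_{-\pi}^\pi dk/2\pi$.

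\section{The single-particle band}
\label{sm:band}

With $\Cl_2(x)=\sum_{r\ge1}\sin(rx)/r^2$ and $\Cl_3(x)=\sum_{r\ge1}\cos(rx)/r^3$, the dispersion is
\begin{equation}
V(k)=-\frac{3}{2k_0^3}\sum_\pm\big[k_0\Cl_2(k_0\pm k)+\Cl_3(k_0\pm k)\big].
\end{equation}
It is continuous, and smooth for $k_0<k<2\pi-k_0$. On that interval
\begin{equation}
V'(k)=\frac{3}{2k_0^3}(k_0\ell+g),\qquad
V''(k)=-\frac{3}{2k_0^3}\Big[\frac{k_0\sin k_0}{t}+\ln2t\Big],
\end{equation}
where
\[
\ell=\ln\frac{\sin[(k+k_0)/2]}{\sin[(k-k_0)/2]},\qquad g=\Cl_2(k+k_0)+\Cl_2(k-k_0),\qquad t=\cos k_0-\cos k .
\]

For $k_0>\pi/2$ we have $0<t\le1+\cos k_0\le\sin^2k_0$. Hence $k_0\sin k_0/t>t^{-1/2}>-\ln t$, and $V$ is strictly concave on the dark interval $[k_0,2\pi-k_0]$. Since $V'(\pi)=0$, it follows that $V'>0$ on $(k_0,\pi)$.

For $k_0\le\pi/2$ the last conclusion still holds, because $\ell>0$ and $g\ge0$ on $(k_0,\pi)$. If $k\le\pi/2$, both terms of $g$ are non-negative. If $k>\pi/2$, then $\partial g/\partial k_0=-\ell<0$, and at $k_0=\pi/2$ one has $g=\frac12\Cl_2(2k-\pi)\ge0$.

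Splitting is governed by the function
\begin{equation}
d(k,k')=h(k)+h(k')-\overline{h(k+k')}.\label{eq:d}
\end{equation}
For $k_0>\pi/2$, condition \eqref{eq:nosplit} implies that $d$ has no zero. To see this, put $k''=-k-k'$. At a zero, the imaginary part forces $k,k',k''$ to be dark. Their representatives in $[k_0,2\pi-k_0]$ add up to $2\pi$ or $4\pi$, and by reflection we may assume $2\pi$. This requires $k_0\le2\pi/3$ and $k_0\le k''\le2\pi-2k_0<\pi$. The real part, together with concavity and monotonicity, then gives
\[
\Delta=V(k)+V(k')-V(k'')\le2V(\pi-k''/2)-V(k'')\le\Delta_*,
\]
contradicting \eqref{eq:nosplit}.

\section{Exact equations of motion}
\label{sm:eom}

Put $\eps=|\alpha|\asymp\Omega$, and assume $\eps\le1$. Define
\[
\tau_j=\sigma_j-\alpha,\qquad E_j=\sum_lh_{j-l}\tau_l,\qquad C_j=\sigma_jE_j .
\]
For a summable sequence $u$, write $\tau(u)=\sum_ju_j\tau_j$ and $C(u)=\sum_ju_jC_j$. Products such as $hu$ are taken in momentum space, whereas $\nm u_1$ and $\nm u_2$ are norms of the real-space sequence. From $\sigma_j^2=0$ we have
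\begin{equation}
\sigma_jC_j=0,\qquad\tau_j^2=-\alpha^2-2\alpha\tau_j.\label{eq:hard}
\end{equation}

Equation~\eqref{eq:me} can be rewritten as $\LL X=\ii\sum_j([\sigma_j^\da,X]E_j+E_j^\da[\sigma_j,X])$. This gives the product rule
\begin{equation}
\LL(A^\da A')=(\LL A)^\da A'+A^\da\LL A'+\sum_{j,l}\Gamma_{j-l}[\sigma_j,A]^\da[\sigma_l,A'].\label{eq:product}
\end{equation}
The last term vanishes if $A$ is a polynomial in the commuting operators $\tau_j$. For such a polynomial, expanding in $\sigma_j$ shows that
$[\sigma_j^\da,A]=-\partial_jA+(2\sigma_j^\da\partial_jA+\partial_j^2A)\sigma_j$,
where $\partial_j$ is the formal derivative. Therefore
\begin{equation}
\LL A=\ii\sum_j\big[-(\partial_jA)E_j+(2\sigma_j^\da\partial_jA+\partial_j^2A)C_j\big].\label{eq:chain}
\end{equation}
Since $h$ is summable, $\LL$ maps absolutely summable combinations of monomials of bounded degree to combinations of the same kind. The condition $\av{\LL X}=0$ extends to them by continuity.

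For a summable array $U_{jl}$, put $\Phi(U)=\sum_{j,l}U_{jl}\tau_j\tau_l$ and $U(k,k')=\sum_{j,l}U_{jl}\ee^{\ii(kj+k'l)}$. Its diagonal $U^{\rm d}_j=U_{jj}$ has transform $U^{\rm d}(K)=\int_qU(q,K-q)$. With $\omega(k,k')=h(k)+h(k')$, Eq.~\eqref{eq:chain} gives
\begin{align}
\LL\tau_j&=-\ii E_j+2\ii\sigma_j^\da C_j,\label{eq:one}\\
\LL\Phi(U)&=-\ii\Phi(\omega U)+2\ii C(U^{\rm d})+2\ii\sum_{j,l}U_{jl}\big(\sigma_j^\da\tau_lC_j+\sigma_l^\da\tau_jC_l\big).\label{eq:two}
\end{align}

Now fix a homogeneous steady state. Let $\nm X=\av{X^\da X}^{1/2}$, so that $|\av{X^\da Y}|\le\nm X\nm Y$ and $\nm{XY}\le\nm X_{\rm op}\nm Y$. The momentum distribution is the positive measure $\mu$ defined by $\av{\tau_0^\da\tau_r}=\int\ee^{\ii kr}d\mu(k)$. Thus $\nm{\tau(u)}^2=\int|u(k)|^2d\mu$. Any other family of translates of an operator has an analogous measure. We use the quantities
\begin{equation}
n=\av{n_0},\qquad\nu=\nm{\tau_0}^2,\qquad m=\nu+\eps^2,\qquad y=\nm{C_0},\qquad R=\int\Gamma\,d\mu.
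\end{equation}
They satisfy $n\le2m$ and $y\le\nm{E_0}\lesssim\sqrt\nu$. Equation~\eqref{eq:two} implies
\begin{equation}
\nm{\LL\Phi(U)+\ii\Phi(\omega U)}\le10\,y\,\nm U_1.\label{eq:twobound}
\end{equation}

Stationarity of $\tau_0$ gives $h(0)\av{\tau_0}=2\av{\sigma_0^\da C_0}$. Stationarity of $\tau_0^\da\tau_0$, with $\tau_0^\da\sigma_0^\da=-\bar\alpha\sigma_0^\da$, gives the photon balance. In summary,
\begin{equation}
|\av{\tau_0}|\lesssim y\sqrt n,\qquad R=4\,{\rm Im}\big(\bar\alpha\av{\sigma_0^\da C_0}\big)\le4\eps y\sqrt n.\label{eq:balance}
\end{equation}
The connected quantities are $n_c=\nu-|\av{\tau_0}|^2$ and $R_c=R-\Gamma(0)|\av{\tau_0}|^2$. In particular $n_c\ge\nu[1-O(n)]$. Also $n_c\ge n^2$, because $|\av{\sigma_0}|^2\le n(1-n)$. Using the first bound for small $n$ and the second otherwise, we find
\begin{equation}
n_c\asymp\nu.\label{eq:ncnu}
\end{equation}

\section{Bound on the contact}
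\label{sm:contact}

\textbf{Lemma 1.} \textit{If $k_0>\pi/2$, then $y\lesssim\eps\sqrt m$, $R\lesssim\eps^2m$ and $|\av{\tau_0}|\lesssim\eps m$.}

\medskip
Put $z=\eps\sqrt m$. By \eqref{eq:balance}, it suffices to prove $y\lesssim z$. As in hypocoercivity methods~\cite{villani}, we reach undamped quantities through time derivatives of damped ones.

\subsection*{The time derivative of the contact}

Let $\beta=2\nm h_1$, $Q_p=\Phi(\omega^p)$ and $x_p=\nm{Q_p}/\beta^p$. Then $x_p\le4$ for all $p$. Stationarity of $Q_{p-1}^\da Q_p$ and \eqref{eq:twobound} give
\begin{equation}
x_p^2\le x_{p-1}x_{p+1}+\eta\,(x_p+x_{p-1}),\qquad\eta=10y/\beta.\label{eq:logconvex}
\end{equation}
We claim that $x_2\le\max(4x_1,8\eta)$. Suppose otherwise. Then $x_1>0$ by \eqref{eq:logconvex}, and the ratios $\rho_p=x_p/x_{p-1}$ start from $\rho_2>4$. Whenever $\rho_p\ge1$, Eq.~\eqref{eq:logconvex} gives $\rho_{p+1}\ge\rho_p(1-2\eta/x_p)$. If $\rho_2,\dots,\rho_p\ge2$, then $x_q\ge2^{q+1}\eta$ for $2\le q\le p$, and so
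\[
\rho_{p+1}\ge4\prod_{q\ge2}(1-2^{-q})\ge2 .
\]
By induction $x_p$ is unbounded, which is a contradiction.

Since $Q_1=2C_0-2\alpha E_0$, the claim gives $\nm{Q_2}\lesssim y+z$. Writing $\LL C_0=\frac12\LL Q_1+\alpha\LL E_0$ and using \eqref{eq:one} and \eqref{eq:twobound}, we obtain
\begin{equation}
\nm{\LL C_0}\lesssim y+z.\label{eq:LC}
\end{equation}

\subsection*{The contact and the emitted light}

Consider the radiative spin wave $B=\tau(\Gamma)$. Its derivative is
\[
\LL B=-\ii\tau(h\Gamma)+2\ii F,\qquad F=\sum_j\Gamma_j\sigma_j^\da C_j .
\]
Because $\Gamma(k)^2\lesssim\Gamma(k)$, the norms of $B$, $\tau(h\Gamma)$ and $\tau(h^2\Gamma)$ are all $\lesssim\sqrt R$. By \eqref{eq:balance}, $\sqrt R\lesssim\sqrt{yz}\le y+z$. Moreover $\LL(\sigma_j^\da C_j)=(\LL\sigma_j)^\da C_j+\sigma_j^\da\LL C_j$, so \eqref{eq:LC} gives $\nm{\LL^2B}\lesssim y+z$. Stationarity of $B^\da\LL B$ reads $\nm{\LL B}^2=-\av{B^\da\LL^2B}$. Hence
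\begin{equation}
\nm B^2+\nm F^2\lesssim\sqrt R\,(y+z).\label{eq:BF}
\end{equation}

Next, \eqref{eq:hard} gives the operator identity
\begin{equation}
[B,F]=\sum_j\Gamma_j^2(1-2n_j)C_j=\sum_j\Gamma_j^2C_j.
\end{equation}
The sequence $\Gamma_j^2$ has transform $\int_q\Gamma(q)\Gamma(K-q)$. For $k_0>\pi/2$ this continuous function is strictly positive at every $K$. The momentum measure of the $C_j$ therefore gives $y\lesssim\nm{[B,F]}$. As $B$ and $F$ are bounded operators, $\nm{[B,F]}\lesssim\nm B+\nm F$. With \eqref{eq:BF},
\begin{equation}
y^2\lesssim\sqrt R\,(y+z)\lesssim z^{1/2}(y+z)^{3/2}.\label{eq:coercive}
\end{equation}
This implies $y\lesssim z$ and proves Lemma 1.

\section{Resonant pairs and the lower bounds}
\label{sm:lower}

\subsection*{Pair equation for an extended mode}

\textbf{Lemma 2.} \textit{For any $0<k_0<\pi$ and any summable $u$,}
\begin{equation}
\Big|\av{\tau(u)\tau(hu)}-\av{C_0}\sum_ju_j^2\Big|\lesssim y\sqrt m\,\nm u_1\nm u_2+\nm{\tau(u)}\,\nm{\tau(hu)}.\label{eq:pair}
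\end{equation}

By scaling and continuity, we may take $u$ finitely supported with $\nm u_2=1$. Put $b=\tau(u)$ and $b'=\tau(hu)$. To suppress rare events in which the mode is highly occupied, we use the cutoff
\[
\Pi=\sum_{p\ge0}\frac{(-1)^p}{p!}\,b^{\da p}b^p .
\]

Let $\iota$ embed the spins in the support of $u$ into a bosonic Fock space, as the states with occupations zero and one. The boson annihilators obey $\hat a_j\iota=\iota\sigma_j$. The operator $\hat b=\sum_ju_j(\hat a_j-\alpha)$ is thus a canonical mode with $\hat b\iota=\iota b$. Its vacuum projector $\hat\Pi$ is given by the same normal-ordered series, which converges absolutely between embedded states. Hence $b^{\da p}\Pi b^q=\iota^\da\hat b^{\da p}\hat\Pi\hat b^q\iota$. It follows that
\begin{equation}
\nm{b^{\da p}\Pi b^q}_{\rm op}\le\sqrt{p!\,q!},\qquad\nm{1-\Pi}\le\nm b,\qquad\nm{b^\da(1-\Pi)}\le\sqrt2\,\nm b.\label{eq:cutoff}
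\end{equation}
The last two bounds use $1-\hat\Pi\le\hat b^\da\hat b$ and $(1-\hat\Pi)\hat b\hat b^\da(1-\hat\Pi)\le2\hat b^\da\hat b$.

Apply \eqref{eq:product} and \eqref{eq:chain} term by term to the local operator $\Pi b^2$. The result is
\begin{equation}
\begin{split}
\LL(\Pi b^2)={}&-\ii W_1b'+\ii\sum_j\big(2u_j\sigma_j^\da W_1+u_j^2W_2\big)C_j\\
&-\ii b'^\da\Pi b^3+\ii\sum_jC_j^\da\big(2\bar u_j\Pi b^3\sigma_j-\bar u_j^2\Pi b^4\big),
\end{split}
\end{equation}
where $W_1=2\Pi b-b^\da\Pi b^2$ and $W_2=2\Pi-4b^\da\Pi b+b^{\da2}\Pi b^2$. Its average vanishes. By \eqref{eq:cutoff} and the Cauchy--Schwarz inequality,
\begin{align*}
\av{W_1b'}&=2\av{bb'}+O(\nm b\nm{b'}),&\av{b'^\da\Pi b^3}&=O(\nm b\nm{b'}),\\
\av{W_2C_j}&=2\av{C_0}+O(y\nm b),&\av{C_j^\da\Pi b^4}&=O(y\nm b).
\end{align*}
The terms containing an explicit $\sigma_j^\da$ or $\sigma_j$ add up to $O(y\sqrt n\,\nm u_1)$. Since $\nm b\le\sqrt\nu\,\nm u_1$, Lemma 2 follows.

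\subsection*{Decomposition of the sum rule}

Let $M(g)=\av{\tau_0\tau(g)}$. For even $u$ and $v$, translation invariance gives $\av{\tau(u)\tau(v)}=M(uv)$ and $\sum_ju_j^2=\int_ku(k)^2$. By \eqref{eq:hard},
\begin{equation}
M(1)=-\alpha^2-2\alpha\av{\tau_0}.\label{eq:sumrule}
\end{equation}

Put $x=|k|-k_{\rm r}$, and fix $\delta>0$ with $[k_{\rm r}-2\delta,k_{\rm r}+2\delta]\subset(k_0,\pi)$. By SM Note~\ref{sm:band}, $h$ vanishes only at $x=0$, and $h/x$ is smooth and positive for $|x|\le2\delta$.

Choose smooth even functions $0\le\phi,\chi\le1$ such that $\phi(t)=1$ for $|t|\le1$, $\phi(t)=0$ for $|t|\ge2$, and $\chi(t)^2=\phi(t)^2-\phi(2t)^2$. Write $\phi_\lambda(k)=\phi(x/\lambda)$ and $\chi_\lambda(k)=\chi(x/\lambda)$. For $w=2^{-p}\delta$,
\begin{equation}
1=\phi_w^2+\sum_{\lambda=2w,4w,\dots,\delta}\chi_\lambda^2+(1-\phi_\delta^2).\label{eq:partition}
\end{equation}
The function $\chi_\lambda$ is supported in the shell $S_\lambda=\{\lambda/2\le|x|\le2\lambda\}$, and each momentum lies in at most three shells. Consider any function supported in $|x|\le2\lambda$ whose $q$th derivative is $O(\lambda^{-q})$ for $q\le2$. Integration by parts bounds its Fourier coefficients by $O(\lambda(1+\lambda|r|)^{-2})$, so its $\ell^1$ and $\ell^2$ norms are $O(1)$ and $O(\sqrt\lambda)$.

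\textit{The resonant window.} Take $u=\phi_w$ and let $\mu_w=\mu\{|x|\le2w\}$. Then
\[
\nm{\tau(u)}^2\le\mu_w,\qquad\nm{\tau(hu)}^2\lesssim w^2\mu_w,\qquad\nm{\tau(u)^\da}^2\le\nm u_2^2+\nm{\tau(u)}^2\lesssim w+\mu_w .
\]
The Cauchy--Schwarz inequality gives $|M(\phi_w^2)|\lesssim\sqrt{w\mu_w}+\mu_w$, and bounds $|\av{\tau(u)\tau(hu)}|$ by $w$ times the same expression. Since $\sum_ju_j^2\asymp w$, Lemma 2 yields
\begin{equation}
|\av{C_0}|\lesssim y\sqrt{m/w}+\sqrt{w\mu_w}+\mu_w.\label{eq:window}
\end{equation}

\textit{The shells.} Take $u=\chi_\lambda/\sqrt h$, with $\sqrt h=\ii\sqrt{|h|}$ where $h<0$. Now $\nm u_1\lesssim\lambda^{-1/2}$ and $\nm u_2\lesssim1$. Lemma 2 yields
\begin{equation}
M(\chi_\lambda^2)=\av{C_0}\int_k\frac{\chi_\lambda^2}{h}+O\Big(y\sqrt{m/\lambda}+\mu(S_\lambda)\Big).\label{eq:shell}
\end{equation}
The integral is $O(\lambda)$, because the singular part of $1/h$ is odd in $x$.

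\textit{The remaining momenta.} By Wiener's lemma, $v=(1-\phi_\delta^2)/h$ has summable coefficients. Stationarity of $\tau_0\tau(v)$ and \eqref{eq:two} give $M(hv)=v_0\av{C_0}+O(y\sqrt m)$.

We insert the three estimates into \eqref{eq:sumrule}, and use \eqref{eq:balance} for $\av{\tau_0}$ and \eqref{eq:window} for $\av{C_0}$. The terms $\lambda^{-1/2}$ form a geometric series, and $\sum_\lambda\mu(S_\lambda)\le3\nu$. We obtain
\begin{equation}
\eps^2\lesssim y\sqrt{m/w}+\sqrt{w\nu}+\nu.\label{eq:master}
\end{equation}
After rounding $w$ down to a dyadic value, \eqref{eq:window} and \eqref{eq:master} hold for all $0<w\le\delta$.

\subsection*{The lower bounds}

If $\nu\ge\eps^2$, both lower bounds follow from \eqref{eq:ncnu}. We may therefore assume $m\le2\eps^2$.

For any $k_0$, use $y\lesssim\sqrt\nu$ and $w=\eps$. Then \eqref{eq:master} gives $\eps^2\lesssim\sqrt{\eps\nu}$, so $\nu\gtrsim\eps^3$. This proves (a).

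For $k_0>\pi/2$, Lemma 1 gives $y\lesssim\eps^2$. With $w=\Lambda\eps^2$, Eq.~\eqref{eq:master} becomes
\[
\eps^2\lesssim\Lambda^{-1/2}\eps^2+(1+\Lambda^{1/2})\,\eps\sqrt\nu .
\]
For a sufficiently large constant $\Lambda$, the first term on the right can be absorbed on the left. Hence $n_c\asymp\nu\gtrsim\eps^2$. Consequently $m\asymp n_c$, and Lemma 1 gives $R_c\le R\lesssim\eps^2n_c$.

\section{Rarity of close pairs}
\label{sm:dilute}

\textbf{Lemma 3.} \textit{If $k_0>\pi/2$, then $\nm{\tau_j\tau_l}=o(\sqrt m)$ for all fixed $j$ and $l$.}

\medskip
Take any sequence of homogeneous steady states with $\Omega\to0$. The operators $\tau_j\tau_l/\sqrt m$ have norm $\nm\cdot$ at most two. Along a subsequence, their inner products converge to those of vectors $\varphi_{jl}=\varphi_{lj}$, which span a Hilbert space. By \eqref{eq:hard}, $\varphi_{jj}=0$. We must show that all these vectors vanish.

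Write $\varphi(U)=\sum U_{jl}\varphi_{jl}$. By Lemma 1, $y/\sqrt m\to0$. Stationarity of $\Phi(U)^\da\Phi(U')$ and \eqref{eq:twobound} therefore give
\[
\big(\varphi(\omega U),\varphi(U')\big)=\big(\varphi(U),\varphi(\omega U')\big).
\]
The sequence $\nm{\varphi(\omega^pU)}$ is thus log-convex. It is also $O(\beta^p)$, so $\nm{\varphi(\omega U)}\le\beta\nm{\varphi(U)}$. Hence $\varphi(U)\mapsto\varphi(\omega U)$ defines a bounded self-adjoint operator. It commutes with the unitary translation $\varphi_{jl}\mapsto\varphi_{j+1,l+1}$.

By the spectral theorem, we may realise the Hilbert space as an $L^2$ space on which these two operators are multiplication by a real function $\mathcal E$ and by $\ee^{\ii K}$. Put $f_r=\varphi_{r0}$. Since $\sum_r(1+|r|)^{-4/3}\nm{f_r}^2$ is finite, $f_r=O(|r|^{2/3})$ at almost every point. At almost every point we also have
\begin{equation}
\varphi_{jl}=\ee^{\ii Kl}f_{j-l},\qquad\mathcal Ef_r=\sum_lh_l\big(f_{r+l}+\ee^{\ii Kl}f_{r-l}\big).
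\end{equation}

The second relation is a convolution equation with symbol $p(q)=h(q)+h(K-q)-\mathcal E$. Its coefficients are $O(r^{-2})$, hence summable with weight $(1+|r|)^{2/3}$. If $g$ is smooth and vanishes near the zeros of $p$, Wiener's lemma allows us to convolve the equation with $g/p$. This shows that $g$ annihilates $f$. The Fourier transform of $f$ is therefore a distribution supported on the zeros of $p$.

Because $\mathcal E$ is real, both $q$ and $q'=K-q$ are dark at a zero. The dark arc is shorter than $\pi$, so such $q$ form a single interval. On it, $V(q)+V(K-q)$ is strictly concave and symmetric under $q\leftrightarrow q'$. There is thus at most one pair of zeros, $q$ and $q'$.

A distribution supported on these points corresponds to plane waves multiplied by polynomials. The polynomials are constant, since $f$ grows more slowly than $|r|$. Symmetry in $j,l$ then gives
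\[
\varphi_{jl}=c\,\big[\ee^{\ii(qj+q'l)}+\ee^{\ii(q'j+ql)}\big].
\]
The condition $\varphi_{jj}=0$ forces $c=0$, which proves Lemma 3.

\medskip
Since $\sigma_j=\tau_j+\alpha$, the lemma also applies to $\sigma_j\tau_l$ and $\sigma_j\sigma_l$. By dominated convergence it applies to any fixed summable combination of these operators.

In particular $\av{n_jn_l}=o(1)$ for $j\ne l$. For any fixed $L$,
\[
L^2n^2\le\av{(n_1+\dots+n_L)^2}=Ln+o(1).
\]
As $L$ is arbitrary, $n=o(1)$, and so $m=o(1)$. Lemma 1 now gives $\av{\sigma_0}-\alpha=o(\eps)$. This completes (b).

\section{The upper bound}
\label{sm:upper}

From now on $k_0>\pi/2$ and \eqref{eq:nosplit} holds, so the function $d$ in \eqref{eq:d} has no zero. Define
\begin{equation}
D(K)=\int_q\frac1{d(q,K-q)},\qquad\psi(k,k')=-\frac{2}{D(k+k')\,d(k,k')}.
\end{equation}
Up to normalisation, $1/D$ at dark $K$ is the hard-core $T$ matrix for a spin wave and a laser photon~\cite{wang}. We have
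\begin{equation}
{\rm Im}\,D(K)=\int_q\frac{\Gamma(q)+\Gamma(K)/2}{|d(q,K-q)|^2}>0.\label{eq:optical}
\end{equation}
By Wiener's lemma, $1/d$, $1/D$ and $\psi$ have summable coefficients. They do not depend on $\Omega$, and $\psi$ has no zero. For a function $f(k,k')$ we write
\[
\br f=\int d\mu(K)\int_qf(q,K-q)\,|\psi(q,K-q)|^2 .
\]

\subsection*{Three-point correlations}

Let $G(U)=\av{\tau_0^\da\Phi(U)}$, with $U$ summable and independent of $\Omega$. Stationarity of $\tau_0^\da\Phi(U)$, Eqs.~\eqref{eq:one} and \eqref{eq:two}, and translation invariance give
\begin{equation}
G(dU)=2\av{\tau_0^\da C(U^{\rm d})}+o(\eps m).\label{eq:G1}
\end{equation}
The error consists of $\av{C_0^\da\sigma_0\Phi(U)}$ and a summable combination of $\av{\tau_0^\da\sigma_j^\da\tau_lC_j}$. Both are $y\cdot o(\sqrt m)$ by Lemma 3, and hence $o(\eps m)$ by Lemma 1.

If $U=f(k+k')$, the array is diagonal. Then \eqref{eq:hard} and Lemma 1 give
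\begin{equation}
G\big(f(k+k')\big)=-2\alpha\int f\,d\mu+O(\eps^3m).\label{eq:G2}
\end{equation}
For general $U$, choose $f=(U/d)^{\rm d}/D$. Then $U=f(k+k')+dU'$, where $U'$ has zero diagonal. Combining \eqref{eq:G1} and \eqref{eq:G2}, we find
\begin{equation}
G(U)=\alpha\int d\mu(K)\int_q(U\psi)(q,K-q)+o(\eps m).\label{eq:G}
\end{equation}

Taking $U=-\psi/2$ in \eqref{eq:G1}, for which $U^{\rm d}=1$, and using \eqref{eq:G2} gives $\av{\tau_0^\da C_0}=-\alpha\int d\mu/D+o(\eps m)$. We insert this into \eqref{eq:balance} and use \eqref{eq:optical}. The term containing $\Gamma(K)$ contributes $O(\eps^2R)=o(\eps^2m)$. Thus
\begin{equation}
R=4\,{\rm Im}\big(\bar\alpha^2\av{C_0}\big)+\eps^2\br{\Gamma(k)}+o(\eps^2m).\label{eq:R}
\end{equation}

\subsection*{Subtracting the first photon}

Define
\begin{equation}
P_{jl}=\alpha\sum_i\psi_{i-j,\,i-l}\,\tau_i,\qquad\Theta_j=\sum_l\tau_l^\da P_{jl},\qquad Y_j=\tau_j-\Theta_j .
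\end{equation}
The coefficients of $P_{jl}$, as a sequence in $i$, have transform $\alpha\int_q\ee^{\ii[qj+(K-q)l]}\psi(q,K-q)$. Parseval's identity gives $\sum_l\av{P_{0l}^\da P_{jl}}=\eps^2\br{\ee^{\ii kj}}$.

By translation invariance, $\av{\Theta_0^\da\tau_j}=\bar\alpha\,G(\ee^{\ii kj}\bar\psi)$, to which \eqref{eq:G} applies. For $\av{\Theta_0^\da\Theta_j}$ we use $\tau_l\tau_{l'}^\da=\delta_{ll'}(1-2n_l)+\tau_{l'}^\da\tau_l$. By Lemma 3, the terms containing $n_l$ or $\tau_{l'}^\da\tau_l$ contribute $o(\eps^2m)$. Therefore each of
\[
\av{\Theta_0^\da\tau_j},\qquad\av{\tau_0^\da\Theta_j},\qquad\av{\Theta_0^\da\Theta_j}
\]
equals $\eps^2\br{\ee^{\ii kj}}+o(\eps^2m)$. The same arguments apply directly to their sums over $j$ with weights $\Gamma_j$. With \eqref{eq:R},
\begin{equation}
\sum_j\Gamma_j\av{Y_0^\da Y_j}=R-\eps^2\br{\Gamma(k)}+o(\eps^2m)=4\,{\rm Im}\big(\bar\alpha^2\av{C_0}\big)+o(\eps^2m).
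\end{equation}
The left side is the integral of $\Gamma(k)$ against the momentum measure of the $Y_j$. Since $\Gamma(k)^2\lesssim\Gamma(k)$, the operator $Y=\sum_j\Gamma_jY_j$ obeys
\begin{equation}
\nm Y^2\lesssim\eps^2\big(|\av{C_0}|+o(m)\big).\label{eq:Y}
\end{equation}

\subsection*{The second photon}

Stationarity of $Y^\da Y$ and \eqref{eq:product} give
\begin{equation}
\sum_{l,l'}\Gamma_{l-l'}\av{[\sigma_l,Y]^\da[\sigma_{l'},Y]}\le2\nm Y\,\nm{\LL Y}.\label{eq:noise}
\end{equation}
On the right, $\nm{\LL Y}\lesssim\eps\sqrt m$. Indeed $\nm{\LL B}\lesssim\sqrt R+y$, while $\nm{\LL(\tau_l^\da\tau_i)}\lesssim\sqrt m$ for each term of $\Theta_j$.

On the left, $[\sigma_l,Y]=-(1-2n_l)\sum_j\Gamma_jP_{jl}$. By Lemma 3 and Parseval's identity, the left side equals
\[
\eps^2\br{\Gamma(k)^2\Gamma(k')}+o(\eps^2m).
\]
Because $k_0>\pi/2$ and $\psi$ has no zero, the $q$ integral in this bracket has a positive minimum over $K$. The bracket is therefore $\gtrsim\nu$. Equations~\eqref{eq:Y} and \eqref{eq:noise} now give
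\begin{equation}
\nu\lesssim\sqrt{m\,|\av{C_0}|}+o(m).\label{eq:upper}
\end{equation}

By Lemma 1, $|\av{C_0}|\le y\lesssim\eps\sqrt m$. Adding $\eps^2$ to both sides of \eqref{eq:upper} and absorbing $o(m)$ gives $m\lesssim\eps^{1/2}m^{3/4}$, that is, $m\lesssim\eps^2$. Since $\nu\gtrsim\eps^2$, Eq.~\eqref{eq:upper} also gives $|\av{C_0}|\gtrsim\eps^2$. In summary,
\begin{equation}
n_c\asymp m\asymp y\asymp|\av{C_0}|\asymp\eps^2.\label{eq:scales}
\end{equation}
Lemma 1 then gives $\av{\tau_0}=O(\eps^3)$ and $R\lesssim\eps^4$. The first inequality in \eqref{eq:coercive} gives $R\gtrsim\eps^4$. Hence $R_c=R+O(\eps^6)\asymp\eps^4$.

\section{Squeezing and long-range correlations}
\label{sm:squeeze}

\textit{Resonant population.} Insert \eqref{eq:scales} into \eqref{eq:window} with $w=\Lambda\eps^2$. For a sufficiently large constant $\Lambda$, the first term on the right can be absorbed. This gives $\mu_w\gtrsim\eps^2$, so a finite fraction of $n_c$ lies within $2\Lambda\eps^2$ of $\pm k_{\rm r}$.

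\textit{Squeezing.} Let $g_\lambda$ equal $\chi_\lambda^2$ for $x>0$ and zero for $x<0$. It is smooth and even in $k$, and \eqref{eq:shell} holds for it by the same proof. The integral no longer cancels, and $\int_kg_\lambda/h\asymp1$. By \eqref{eq:scales}, there are constants $c_1,c_2>0$ such that
\begin{equation}
|M(g_\lambda)|-\mu(S_\lambda)\ge c_1\eps^2-c_2\big[\eps^3\lambda^{-1/2}+\mu(S_\lambda)\big].
\end{equation}
Among the first $J$ dyadic values of $\lambda$ above $\Lambda\eps^2$, at least one has $\mu(S_\lambda)\le3\nu/J$. For sufficiently large constants $\Lambda$ and $J$, the right side is at least $c_1\eps^2/2$ at that $\lambda$. Moreover $\lambda\asymp\eps^2$.

Put $Z=\int_kg_\lambda\asymp\eps^2$, $u(k)=\sqrt{g_\lambda(k)/Z}$ and $b=\tau(u)$. The coefficients $u_j$ are real, normalised, and localised on a length $\asymp\eps^{-2}$. We have $\av{b^2}=M(g_\lambda)/Z$ and $\av{b^\da b}\le\mu(S_\lambda)/Z$. Choose $\theta$ so that $\ee^{2\ii\theta}\av{b^2}$ is negative. Then
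\begin{equation}
{\rm Var}\,X_{u,\theta}\le\av{(\ee^{\ii\theta}b+\ee^{-\ii\theta}b^\da)^2}
=1-2n+2\av{b^\da b}-2|\av{b^2}|\le1-\frac{c_1\eps^2}{Z},
\end{equation}
which proves \eqref{eq:squeeze}.

\textit{Long-range correlations.} For the same $\lambda$, let $g'$ be the restriction of the sequence $g_\lambda$ to $|r|\le\kappa\eps^{-2}$, with $\kappa<1$ fixed. Its entries are $O(\eps^2)$, so
\[
|M(g')|\le\nm{\tau(g')^\da}\sqrt\nu\le\big(\nm{g'}_2+\sqrt\nu\,\nm{g'}_1\big)\sqrt\nu\lesssim\sqrt\kappa\,\eps^2 .
\]
For a small constant $\kappa$ it follows that $|M(g_\lambda-g')|\gtrsim\eps^2$. Since $\nm{g_\lambda}_1\lesssim1$, some $r>\kappa\eps^{-2}$ has $|\av{\tau_0\tau_r}|\gtrsim\eps^2$. This average differs from $\av{\sigma_0\sigma_r}_c$ by $\av{\tau_0}^2=O(\eps^6)$. The proof of (c) is complete.

\textit{Entanglement.} In a product state, ${\rm Var}\,X_{u,\theta}\ge\sum_ju_j^2(1-4\av{n_j})$, because $|\av{\sigma_j}|^2\le\av{n_j}$. The variance is concave in the state, so this bound holds for all separable states. Since $n\to0$, Eq.~\eqref{eq:squeeze} violates it at weak drive.

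\textit{Finite chains.} Fix a small $\Omega$. Suppose that arbitrarily long open chains had steady states in which every quadrature has variance above $1-s/2$. By concavity, a limit of their position averages would have variance at least $1-s/2$ for every finitely supported $u$, and hence for every summable $u$. This contradicts \eqref{eq:squeeze}.

At fixed $N$, the matrix $\Gamma_{j-l}$ is positive definite, because a nonzero trigonometric polynomial cannot vanish on $(-k_0,k_0)$. The ground state is then the only steady state at $\Omega=0$. By compactness, the steady states converge to it as $\Omega\to0$, and their squeezing vanishes.

\end{document}
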